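\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}[1]{\mathbf{#1}}
\newcommand{\OML}{\Cat{OMLatGal}}
\newcommand{\KSub}{\mathrm{KSub}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\down}{{\downarrow}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Kar}{\mathcal{K}^{\dagger}}

\begin{document}

\title[Orthomodular lattices and dagger kernel categories]
{Orthomodular Lattices and Dagger Kernel Categories,\\ via Double Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum logic, orthomodular lattice, dagger kernel category,
Foulis semigroup, Galois connection}

\begin{abstract}
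Jacobs showed that orthomodular lattices and Galois connections form a dagger
kernel category, into which every dagger kernel category maps by a
structure-preserving functor. This paper gives a short proof from the
definitions. Kernels are treated as the double-negation closed elements in the
preorder of all maps into an object. Orthomodularity then becomes the triple
negation law, functoriality becomes associativity, and a single pointwise test
gives both the existence and the preservation of kernels.
\end{abstract}

\maketitle

\section{Introduction}

Dagger kernel categories were proposed by Heunen and Jacobs~\cite{HJ} as a
framework for quantum logic. In~\cite{J}, Jacobs related them to the category
$\OML$ of orthomodular lattices and Galois connections, which goes back to
Crown~\cite{Crown}. The main theorem of~\cite{J} has two parts.
\begin{enumerate}[(1)]
\item $\OML$ is a dagger kernel category. It has, moreover, dagger biproducts
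and an opclassifier.
\item For any dagger kernel category $\Cat{D}$, the posets $\KSub(X)$ of
kernels are orthomodular lattices, and they form a functor
$\KSub\colon\Cat{D}\to\OML$ that preserves the dagger, the zero object and
kernels.
\end{enumerate}
It comes with two results on Foulis semigroups.
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item The endomaps of an object in a dagger kernel category form a Foulis
semigroup.
\item The dagger Karoubi envelope of a Foulis semigroup is a dagger kernel
category.
\end{enumerate}
All four are proved below. No result of \cite{HJ,J}, or from the theory of
orthomodular lattices, is assumed.

Most of the work lies in~(2). The proof in~\cite{J} draws on a chain of results
from~\cite{HJ}: kernels have pullbacks, kernels compose, they satisfy the
orthomodular law, maps have image factorisations, and these yield an adjunction
$\exists_f\dashv f^{-1}$ that is compatible with the dagger. It then identifies
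$\KSub(K)$ with a downset of $\KSub(X)$, for each kernel $K\to X$. We avoid
this chain by letting an \emph{arbitrary} map $x$ into $X$ name an element
$\cl{x}=x^{\perp\perp}$ of $\KSub(X)$. This has three effects.
\begin{enumerate}[$\bullet$]
\item Meets are given by one formula, and by that formula the orthomodular law
reduces to the equality of $v^{\perp\perp\perp}$ and $v^{\perp}$.
\item The functor is $\cl{x}\mapsto\cl{fx}$, so it visibly preserves
composition.
\item Preservation of kernels can be checked on elements, by the same test that
proves~(1).
\end{enumerate}

The closest later work is by Botur, Paseka and Lek\'ar~\cite{BPL} and by Botur,
Paseka and Smolka~\cite{BPS}. They replace Galois connections by functions with
an adjoint, in the tradition of Foulis~\cite{Foulis} and of residuation
theory~\cite{BJ}, and we adopt this translation. The proof of~(1) in~\cite{BPS}
is the simplest one known to us. It is stated for complete lattices, and rests
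on the Sasaki projection and its standard properties, which we do not need. The
action $k\mapsto(uk)^{\perp\perp}$ is studied in~\cite{BPL} for Foulis
m-semilattices, with orthomodularity quoted from~\cite{J}. Paseka and
Vetterlein~\cite{PV} identify points that have the same orthogonals, and derive
orthomodularity from the existence of adjoints to inclusions; our treatment
of~(2) is in the same spirit. Principal downsets as kernels of Galois
connections are also familiar from Grandis~\cite{Grandis}. For~(3) and~(4) we
use the argument of Jacobs, in condensed form.

Section~\ref{DKCSec} sets up the double negation of maps.
Section~\ref{OMLSec} proves (1) and~(2), and Section~\ref{FoulisSec} proves (3)
and~(4). Section~\ref{ConclSec} takes stock.

\section{Dagger kernel categories and negation}\label{DKCSec}

Composition is written as juxtaposition. A \emph{dagger} on a category is a
contravariant functor $\dagger$ that fixes objects and satisfies
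$f^{\dagger\dagger}=f$. A map $k$ is a \emph{dagger mono} if
$k^\dagger k=\id$. A \emph{dagger kernel category} is a dagger category with a
zero object, in which each map $f$ has a kernel $\ker(f)$ that is a dagger
mono. We always represent kernels by dagger monos. A \emph{map of dagger kernel
categories} is a functor that preserves the dagger, the zero object and
kernels.

Fix such a category and an object $X$. For arbitrary maps $x,y$ with codomain
$X$ we put
\[
x\leq y \iff x=yu \text{ for some } u,
\qquad
x\perp y \iff y^\dagger x=0,
\qquad
y^\perp=\ker(y^\dagger).
\]
The relation $\leq$ is a preorder, preserved by post-composition, in which zero
maps are least and $\id_X$ is greatest. We write $x\simeq y$ for
$x\leq y\leq x$. The poset $\KSub(X)$ consists of the kernels into $X$, modulo
$\simeq$. As in~\cite{J} we take it to be a set. This is automatic in a locally
small category, because $k\simeq kk^\dagger$.

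The dagger makes the relation $\perp$ symmetric. The definition of a kernel,
and associativity, therefore give:
\begin{gather}
x\leq y^\perp \iff x\perp y \iff y\leq x^\perp, \label{Gal}\\
fx\perp y \iff x\perp f^\dagger y. \label{Adj}
\end{gather}
Equation~\eqref{Gal} has the usual consequences of a Galois connection. From
$x^\perp\leq x^\perp$ we get $x\leq x^{\perp\perp}$. If $x\leq y$, then
$x\leq y^{\perp\perp}$, and so $y^\perp\leq x^\perp$. Together these two facts
yield the \emph{triple negation law}
\[
x^{\perp\perp\perp}\simeq x^\perp .
\]
Each kernel is a negation, since $\ker(f)=(f^\dagger)^\perp$. Hence $(-)^\perp$
is an order-reversing involution of $\KSub(X)$, and
\[
\cl{x}=x^{\perp\perp}\in\KSub(X)
\]
is the least kernel above $x$. Every element of $\KSub(X)$ has the form
$\cl{x}$. As $\cl{y}^\perp\simeq y^\perp$ is a kernel, \eqref{Gal} also gives
\begin{equation}\label{Orth}
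\cl{x}\leq\cl{y}^\perp \iff x\perp y .
\end{equation}

We need just one construction. It is the standard description of an
intersection by means of a kernel, see~\cite{Freyd,Foulis}.

\begin{lem}\label{MeetLem}
For a kernel $k\colon K\to X$ and any map $y$ into $X$, the meet of $k$ and
$y^\perp$ exists in $\KSub(X)$, and
\[
k\wedge y^\perp\;\simeq\; k\,(k^\dagger y)^\perp .
\]
In particular, $k\wedge(kv)^\perp\simeq k\,v^\perp$ for every map $v$ into $K$.
\end{lem}

\begin{proof}
By \eqref{Gal} and~\eqref{Adj}, $ku\leq y^\perp$ holds iff
$u\leq(k^\dagger y)^\perp$. So $w=k(k^\dagger y)^\perp$ is a greatest lower
bound of $k$ and $y^\perp$ among all maps into $X$. The least kernel $\cl{w}$
above $w$ is still below the kernels $k$ and $y^\perp$. Hence
$\cl{w}\simeq w$, and $\cl{w}$ is the meet in $\KSub(X)$. For the last claim
take $y=kv$ and use $k^\dagger k=\id$.
\end{proof}

\section{Orthomodular lattices and Galois connections}\label{OMLSec}

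\begin{defi}
An \emph{ortholattice} is a meet semilattice $X$ with top $1$ and an
order-reversing involution $(-)^\perp$ for which each $x\wedge x^\perp$ is a
least element $0$. It is \emph{orthomodular} if
\begin{equation}\label{OM}
u\leq a \quad\text{implies}\quad a\wedge(a\wedge u^\perp)^\perp=u .
\end{equation}
\end{defi}

With $x\vee y=(x^\perp\wedge y^\perp)^\perp$, this is the usual law
$a\wedge(a^\perp\vee u)=u$. We write $x\perp y$ for the symmetric relation
$x\leq y^\perp$. An element is determined by the elements orthogonal to it,
since $x^\perp$ is the greatest of them. Also, $x=0$ iff $x\perp 1$.

\begin{defi}
The objects of $\OML$ are the orthomodular lattices. A morphism $X\to Y$ is a
pair of antitone functions $f_*\colon X\to Y$ and $f^*\colon Y\to X$ such that
$y\leq f_*(x)$ iff $x\leq f^*(y)$. Identities are the pairs $(\perp,\perp)$,
composition is determined by $(gf)_*=g_*\circ{\perp}\circ f_*$, and the dagger
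swaps the two components.
\end{defi}

Following~\cite{BPL,BPS} we put $f(x)=f_*(x)^\perp$ and
$f^\dagger(y)=f^*(y)^\perp$. The Galois condition then reads
\begin{equation}\label{Lin}
f(x)\perp y \iff x\perp f^\dagger(y),
\end{equation}
so $f$ determines $f^\dagger$. Identities and composition become those of
functions. Replacing $y$ by $y^\perp$ shows that \eqref{Lin} says just that
$y\mapsto f^\dagger(y^\perp)^\perp$ is right adjoint to $f$. Thus \emph{the
morphisms of $\OML$ are the functions that have a right adjoint}. They are
monotone and preserve $0$. It follows that the one-element lattice is a zero
object, and that the zero maps are the functions with constant value $0$.

The following test recognises kernels from their elements.

\begin{lem}\label{TestLem}
Let $k\colon K\to X$ and $f\colon X\to Y$ be morphisms in $\OML$. If $k$ is a
dagger mono whose range is $\{x\in X\mid f(x)=0\}$, then $k$ is a kernel of
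$f$.
\end{lem}

\begin{proof}
Clearly $fk=0$. If $fg=0$, then all values of $g$ lie in the range of $k$,
which $kk^\dagger$ fixes pointwise. So $g=k(k^\dagger g)$, and this
factorisation is unique because $k$ is mono.
\end{proof}

\begin{thm}\label{KerThm}
$\OML$ is a dagger kernel category. For $a\in X$, the downset $\down a$ is an
orthomodular lattice and its inclusion $i_a\colon\down a\to X$ is a dagger
mono. The kernel of $f\colon X\to Y$ is $i_a$, for
$a=f^\dagger(1)^\perp=f^*(1)$.
\end{thm}

\begin{proof}
Give $\down a$ the complement $u'=a\wedge u^\perp$. It reverses the order,
satisfies $u\wedge u'=0$, and is an involution by~\eqref{OM}. For $b,u\leq a$
we have $b\wedge u'=b\wedge u^\perp$. Hence $\down a$ inherits the
law~\eqref{OM}, and orthogonality in $\down a$ is the same as in $X$.

The inclusion $i_a$ has right adjoint $a\wedge(-)$, so it is a morphism. It is
a dagger mono, since
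\[
i_a^\dagger i_a(u)\perp v \iff i_a(u)\perp i_a(v) \iff u\perp v .
\]
Finally, $f(x)=0$ iff $f(x)\perp 1$ iff $x\leq f^\dagger(1)^\perp$, so that
Lemma~\ref{TestLem} applies.
\end{proof}

\subsection{The functor from a dagger kernel category}

Let $\Cat{D}$ be an arbitrary dagger kernel category.

\begin{prop}\label{OMProp}
For each $X\in\Cat{D}$, the poset $\KSub(X)$ is an orthomodular lattice.
\end{prop}

\begin{proof}
We have an order-reversing involution and a top element $\id_X=\ker(0)$.
Lemma~\ref{MeetLem} provides all binary meets, and shows that
$k\wedge k^\perp\simeq k\,\id^\perp$ is a zero map, hence least.

Let $m\leq k$ be kernels. By the same lemma,
$m\simeq k\wedge m^{\perp\perp}\simeq k\,v^\perp$, where
$v=k^\dagger m^\perp$. Applying its last claim twice gives
$k\wedge m^\perp\simeq k\,v^{\perp\perp}$ and
\[
k\wedge(k\wedge m^\perp)^\perp
\;\simeq\; k\,v^{\perp\perp\perp}
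\;\simeq\; k\,v^\perp
\;\simeq\; m. \qedhere
\]
\end{proof}

\begin{thm}\label{FunThm}
The formula $\KSub(f)\cl{x}=\cl{fx}$ defines a map of dagger kernel categories
$\KSub\colon\Cat{D}\to\OML$.
\end{thm}

\begin{proof}
For $f\colon X\to Y$, equations \eqref{Adj} and~\eqref{Orth} give
\[
\cl{fx}\perp\cl{y}\ \text{ in }\KSub(Y)
\quad\iff\quad
\cl{x}\perp\cl{f^\dagger y}\ \text{ in }\KSub(X).
\]
So the elements orthogonal to $\cl{fx}$ depend only on $\cl{x}$, and $\KSub(f)$
is well defined. The same equivalence is condition~\eqref{Lin}. Thus $\KSub(f)$
is a morphism, with dagger $\KSub(f^\dagger)$. The defining formula shows that
identities and composition are preserved. All maps into the zero object are
equivalent, so $\KSub(0)$ has one element.

Now let $k=\ker(f)$. Then $\KSub(k)$ is a dagger mono, because $\KSub$ is a
functor preserving the dagger. Taking $y=\id$ in~\eqref{Orth} shows that
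$\cl{z}=0$ iff $z=0$. Therefore
\[
\KSub(f)\cl{x}=0 \iff fx=0 \iff x=ku\ \text{ for some } u .
\]
The elements sent to $0$ by $\KSub(f)$ are thus precisely the $\cl{ku}$, which
make up the range of $\KSub(k)$. By Lemma~\ref{TestLem}, $\KSub(k)$ is a kernel
of $\KSub(f)$.
\end{proof}

\begin{rem}\label{SameRem}
This is the functor of \cite[Theorem~3.14]{J}. There one has
$\coker(g)=\ker(g^\dagger)^\dagger$, the direct image $\exists_f(m)$ is
$\ker(\coker(fm))=\cl{fm}$, and $\KSub(f)_*(m)=\exists_f(m)^\perp$.

The facts on which the earlier proof depends can now be read off. For instance,
$\exists_f$ has a right adjoint because it is a morphism of $\OML$. And kernels
compose, because Lemma~\ref{MeetLem} makes the mono $k\,v^\perp$ equivalent,
hence isomorphic, to a kernel. The last claim of that lemma also occurs, as a
pullback, in the proof of orthomodularity in~\cite{HJ}. There it is combined
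with closure under composition and preservation of joins, where we use triple
negation.
\end{rem}

\subsection{Biproducts and the opclassifier}

The remaining structure in point~(1) needs only functions.

\begin{prop}
$\OML$ has finite dagger biproducts, given by Cartesian products.
\end{prop}

\begin{proof}
The empty biproduct is the zero object. Give $X_1\times X_2$ the componentwise
structure. The projections $\pi_1,\pi_2$ satisfy~\eqref{Lin}, with
$\pi_1^\dagger(x)=(x,0)$ and $\pi_2^\dagger(x)=(0,x)$. If $f_i\colon Z\to X_i$
has right adjoint $r_i$, for $i=1,2$, then $z\mapsto(f_1(z),f_2(z))$ has right
adjoint $(x_1,x_2)\mapsto r_1(x_1)\wedge r_2(x_2)$. So the $\pi_i$ form a
product, and their daggers form a coproduct. Finally, $\pi_i\pi_j^\dagger$ is
the identity for $i=j$ and zero otherwise.
\end{proof}

\begin{prop}
For $X\in\OML$, the assignment $a\mapsto i_a$ is an isomorphism of orthomodular
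lattices $X\cong\KSub(X)$. The two-element lattice $2$ is an opclassifier: there
are bijections $\mathrm{char}\colon\KSub(X)\to\OML(2,X)$ with
$\mathrm{char}(\exists_f(m))=f\circ\mathrm{char}(m)$.
\end{prop}

\begin{proof}
For any morphism $g$ into $X$, Theorem~\ref{KerThm} gives
$g^\perp=i_{g(1)^\perp}$, and hence $\cl{g}=i_{g(1)}$. In particular
$i_a^\perp=i_{a^\perp}$ and $\cl{i_a}=i_a$, so the kernels are exactly the
$i_a$. If $i_a\leq i_b$, then $a\leq b$ by comparing ranges. If $a\leq b$, then
$i_a$ factors through $i_b$ by the inclusion $\down a\to\down b$. This proves
the first claim.

For $a\in X$ define $\overline{a}\colon 2\to X$ by $0\mapsto 0$ and
$1\mapsto a$. It has a right adjoint, which sends $x$ to $1$ iff $a\leq x$.
Every morphism $2\to X$ has this form, so $\mathrm{char}(i_a)=\overline{a}$ is
a bijection. Naturality follows from $\exists_f(i_a)=\cl{fi_a}=i_{f(a)}$ and
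$f\,\overline{a}=\overline{f(a)}$.
\end{proof}

\section{Foulis semigroups}\label{FoulisSec}

It is economical to allow several objects, as in the literature on Baer
$*$-categories~\cite{SS}. See also Harding~\cite{Harding} for the relation
between dagger kernels and Baer $*$-semigroups.

\begin{defi}
A \emph{Foulis category} is a non-empty dagger category with zero maps, in
which each $f\colon X\to Y$ comes with a self-adjoint idempotent $[f]$ on $X$
such that, for all maps $x$ into $X$,
\begin{equation}\label{Fou}
fx=0 \iff [f]x=x .
\end{equation}
A \emph{Foulis semigroup} is a Foulis category with one object.
\end{defi}

This agrees with \cite[Definition~4.1]{J}. Indeed, $[f]x=x$ holds iff $x=[f]y$
for some $y$. Taking $x=[f]$ gives $f[f]=0$, and in particular $[\id]=0$.

\begin{prop}\label{EndoProp}
A dagger kernel category $\Cat{D}$ is a Foulis category, with $[f]=kk^\dagger$
for $k=\ker(f)$. Hence each $\Cat{D}(X,X)$ is a Foulis semigroup.
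\end{prop}

\begin{proof}
Since $k^\dagger k=\id$, the map $kk^\dagger$ is a self-adjoint idempotent, and
it fixes precisely the maps that factor through $k$.
\end{proof}

\subsection{The dagger Karoubi envelope}

For a dagger category $\Cat{C}$, the objects of $\Kar(\Cat{C})$ are the
self-adjoint idempotents of $\Cat{C}$, see~\cite{Selinger}. A morphism $s\to t$
is a map $f$ with $tf=f=fs$. The identity on $s$ is $s$, and composition and
dagger are those of $\Cat{C}$.

\begin{thm}\label{KarThm}
If $\Cat{C}$ is a Foulis category, then $\Kar(\Cat{C})$ is a dagger kernel
category, in which the kernel of $f\colon s\to t$ is $s[f]\colon s[f]\to s$.
The construction is a functor from Foulis semigroups to dagger kernel
categories.
\end{thm}

\begin{proof}
Any zero endomap is a zero object. Put $k=s[f]$. Then $fk=f[f]=0$, so
\eqref{Fou} gives $k=[f]k=[f]s[f]$. Hence $k$ is self-adjoint, and
$kk=s[f]k=sk=k$. So $k$ is an object, and also a dagger mono $k\to s$. If
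$g\colon r\to s$ has $fg=0$, then $kg=s[f]g=sg=g$. Thus $g$ is itself a
morphism $r\to k$ that factors $g$ through $k$, uniquely since $k$ is mono.

A monoid homomorphism that commutes with $\dagger$ and $[-]$ preserves $0=[1]$
and $s[f]$. It therefore induces a map of dagger kernel categories.
\end{proof}

By Proposition~\ref{EndoProp}, the same theorem shows that $\Kar(\Cat{D})$ is a
dagger kernel category whenever $\Cat{D}$ is; in~\cite{J} this has a separate
proof. We also recover the orthomodular lattices of \cite[Lemma~4.6]{J}, by the
route that is mentioned but not followed there. The case $s=1$ is due to
Foulis~\cite{Foulis}.

\begin{cor}
Let $s$ be a self-adjoint idempotent in a Foulis semigroup $S$. The set
$\{s[ts]\mid t\in S\}$, with $k\leq l$ iff $k=lk$, is an orthomodular lattice.
\end{cor}

\begin{proof}
By Theorem~\ref{KarThm} its elements represent all kernels into $s$ in
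$\Kar(S)$, and $k$ factors through $l$ iff $k=lk$. If also $l=kl$, then
$k=(lk)^\dagger=kl=l$. So this poset is $\KSub(s)$, and
Proposition~\ref{OMProp} applies.
\end{proof}

\section{Conclusions}\label{ConclSec}

The theorems proved here are those of~\cite{J}; the contribution is a more
direct route to them. Its core consists of Lemma~\ref{MeetLem},
Lemma~\ref{TestLem} and the triple negation law. The saving is not the same in
each part.
\begin{enumerate}[$\bullet$]
\item For the functor $\KSub$ it is substantial. Pullbacks, composition of
kernels, factorisation, joins and the isomorphism $\KSub(K)\cong\down k$ are no
longer prerequisites.
\item For kernels in $\OML$ it is smaller. The dagger of a downset inclusion is
never computed, which removes the Sasaki projection from the argument.
Orthomodularity is used only to make $\down a$ an object.
\item For Foulis semigroups the idea is unchanged, but one argument now covers
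both Karoubi envelopes of~\cite{J}.
\end{enumerate}

\end{document}
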